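# Certificates for All-Pairs Shortest Paths and Near-Linear-Time Computation of Hub Labelings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hub labeling, or 2-hop cover, stores a few distances at each vertex of a graph so that every distance can be recovered from two labels. Let $h$ be the least possible size of the largest label. The known approximation algorithms for hub labeling start from all pairwise distances, and the heuristics that scale to large networks have no guarantee on general graphs. We show that the existence of small labels is enough to find small labels quickly. For every directed graph with $n$ vertices, $m$ arcs and nonnegative lengths, we compute an exact hub labeling with labels of size $O(h^2\log^3 n)$ in randomized time $\widetilde O(mh^4)$. The algorithm is given neither $h$ nor any structural information about the graph.

The labeling is hierarchical: it is the output of pruned landmark labeling for a suitable vertex ordering. The exponent two in the label size is optimal in two senses. Hierarchical labelings may need $\Omega(h^2)$ hubs per vertex. Under the Orthogonal Vectors conjecture, no truly subquadratic algorithm achieves size $\widetilde O(h^{2-\varepsilon})$ with hub labelings of any kind. These results answer, for hub labeling, a question of Dragan, Ducoffe, Habib and Viennot on certificates for all-pairs shortest paths.

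## 1 Introduction

Dragan, Ducoffe, Habib and Viennot [DDHV25] studied when a small certificate makes a polynomial-time problem easier to solve. For radius and diameter, they showed that the existence of such a certificate yields a subquadratic algorithm, even though the algorithm must find the certificate itself. They proposed asking the same of all-pairs shortest paths (APSP), and named hub labeling as a starting point.

A *hub labeling* [CHKZ03, GPPR04] assigns to each vertex $u$ two sets of vertices $L^+(u)$ and $L^-(u)$, called its *labels*. Their elements are its *hubs*. Whenever $u$ can reach $v$, some vertex of $L^+(u)\cap L^-(v)$ must lie on a shortest path from $u$ to $v$. The *width* of the labeling is the size of its largest label, and $h(G)$ denotes the minimum width for the graph $G$. If the distances to and from the hubs are stored, a labeling of width $h$ represents the entire distance matrix in $O(nh)$ space and returns any entry in $O(h)$ time. It is thus a natural certificate for APSP. Road networks and many social and web graphs have small labelings [ADGW12, AIY13].

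There are two main ways to compute such labelings. The first comes from set cover and achieves an $O(\log n)$ approximation [CHKZ03, BGGN13, DGSW14]. It examines all pairs of vertices, so it takes at least quadratic time even when the output has nearly linear size. The second fixes an ordering of the vertices and allows a vertex to use only itself and earlier vertices as hubs. Such *hierarchical* labelings can be built from the ordering by pruned searches [ADGW12, AIY13], and they are the ones used on large networks. However, the ordering is chosen heuristically. Moreover, even the best ordering can give a total size $\Omega(\sqrt n)$ times the optimum [BGKSW15]. This leaves the following question.

> **Main question:** If a graph has a hub labeling of small width, can one of small width be found in near-linear time?

### 1.1 Our contributions

**Computation.** The answer is positive for all graphs.

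**Theorem 1.** *There is a randomized algorithm that, given a directed graph $G$ with nonnegative arc lengths, always returns a hierarchical hub labeling of $G$. With high probability, the labeling has width $O(h^2\log^3 n)$ and the running time is $\widetilde O(mh^4)$, where $h=h(G)$.*

In particular, if labels of polylogarithmic size exist, then an exact distance oracle with polylogarithmic query time can be built in near-linear time. Shortest paths need not be unique, and the bounds do not depend on the lengths. Setting all lengths to zero gives the same result for 2-hop reachability covers. To our knowledge, no earlier subquadratic algorithm has a guarantee of the form $\mathrm{poly}(h,\log n)$ on general graphs.

**Hierarchical labelings.** Theorem 1 rests on a structural fact. When labelings are compared by width, the cost of imposing a hierarchy is quadratic, up to a logarithmic factor.

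**Theorem 2.**

1. *Every graph $G$ has a hierarchical hub labeling of width at most $4h(G)^2(1+\log n)$.*
2. *For every prime $q$, there are arbitrarily large undirected graphs with $h(G)\le q+3$ in which every hierarchical hub labeling has average label size at least $q^2/4$.*

**Optimality.** Non-hierarchical labelings do not help a fast algorithm to avoid the square. Nor can the hypothesis on the largest label be replaced by one on the average label.

**Theorem 3.** *Assume the Orthogonal Vectors conjecture, and let $\varepsilon>0$ and $c\ge0$ be constants. No randomized algorithm performs either of the following tasks on undirected weighted graphs with probability at least $2/3$.*

1. *Given $G$ and a number $h\ge h(G)$, compute a hub labeling of average size $O(h^{2-\varepsilon}\log^c n)$ in time $O(m^{2-\varepsilon}h^c)$.*
2. *Given $G$ and a number $\bar h$ such that $G$ has a hub labeling of average size at most $\bar h$, compute one of average size $O(n^{1/2-\varepsilon}\bar h^c)$ in time $O(m^{2-\varepsilon}\bar h^c)$.*

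Since polynomial time suffices to reach width $O(h\log n)$ [BGGN13], the first item separates subquadratic algorithms from polynomial-time ones.

**Graph classes.** By Theorem 1, any proof that a class of graphs has small hub labels also gives a fast construction for that class. Section 9 states the consequences for highway dimension and skeleton dimension.

### 1.2 Related work

Cohen, Halperin, Kaplan and Zwick [CHKZ03] gave an $O(\log n)$ approximation of the total label size. Its running time was later reduced to $O(n^3\log n)$ [DGSW14], and an $O(\log n)$ approximation of the width was obtained in [BGGN13].

Hierarchical labelings and their canonical form are due to Abraham, Delling, Goldberg and Werneck [ADGW12]. The pruned search that builds them is due to Akiba, Iwata and Yoshida [AIY13]. Polynomial gaps between the total sizes of hierarchical and general labelings are proved in [GRS13, BGKSW15]. The greedy orderings analyzed in [BGKSW15] approximate the total size within $O(\sqrt n\log n)$, and they can be polynomially far from the best ordering. See [CLS25] for a recent account. In experiments, hierarchical labels are usually not much larger than general ones [DGSW14]. Theorem 2 gives a worst-case counterpart of this observation.

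Small labels are known to exist in graphs of low highway dimension [ADFGW16] or low skeleton dimension [KV17]. Those constructions compute shortest paths from every vertex. Collette and Iacono [CI24] gave a near-linear-time shortcut hierarchy for constant highway dimension.

Several ideas in our proofs come from earlier work. A chain of shrinking sets in which each set hides most of the previous one is the principle of the Thorup–Zwick oracle [TZ05], where the sets are random and the distances approximate. Solving a covering problem from sampled elements follows Sen and Muralidhara [SM10], whose method is also used in [DDHV25]. Sampled, pruned shortest-path trees guide the ordering heuristic of [DGPW14]. Our lower bounds use an apex vertex as in [BGKSW15], and the standard encoding of vectors by a graph from [RV13].

### 1.3 Structure of the paper

Part I gives the definitions (Section 2) and the quadratic upper bound (Section 3). Part II describes pruned searches (Section 4), the sampling procedure (Section 5), and the complete algorithm (Section 6). Part III proves the lower bounds for hierarchical labelings (Section 7) and for subquadratic algorithms (Section 8). Part IV treats graph classes (Section 9).

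# Part I. Hub labelings and vertex orderings

## 2 Preliminaries and definitions

Let $G=(V,E)$ be a simple directed graph with $n\ge2$ vertices, none isolated, and $m$ arcs. Each arc $(v,w)$ has a real length $\ell(v,w)\ge0$. An undirected graph is treated as a symmetric directed graph. Logarithms are in base two, and $\widetilde O$ hides powers of $\log n$. "With high probability" means with probability at least $1-n^{-c}$ for any prescribed constant $c$.

Write $d(u,v)$ for the distance from $u$ to $v$. When it is finite, the *interval* from $u$ to $v$ is
$$I(u,v)=\{z\in V: d(u,z)+d(z,v)=d(u,v)\}.$$
It contains $u$ and $v$. By the triangle inequality,
$$z\in I(u,v)\quad\Longrightarrow\quad I(u,z)\cup I(z,v)\subseteq I(u,v).\tag{1}$$

A *hub labeling* $L$ satisfies $L^+(u)\cap L^-(v)\cap I(u,v)\ne\emptyset$ whenever $d(u,v)<\infty$. A hub $z\in L^+(u)$ is stored with $d(u,z)$, and a hub $z\in L^-(v)$ with $d(z,v)$. The *total size* of $L$ is the sum of the sizes of its $2n$ labels, and its *average size* is the total size divided by $2n$. It is *hierarchical* if, for some ordering of $V$, every hub of every vertex $u$ either equals $u$ or precedes it.

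Given $Z\subseteq V$, call a pair $(u,v)$ *$Z$-open* if $d(u,v)<\infty$ and $I(u,v)\cap Z=\emptyset$. Set
$$O_Z^+(u)=\{v:(u,v)\text{ is }Z\text{-open}\},\qquad O_Z^-(u)=\{v:(v,u)\text{ is }Z\text{-open}\}.$$
These sets can only shrink as $Z$ grows.

Now let $Z=(z_1,\dots,z_j)$ be a sequence of distinct vertices, which we also regard as a set. Its *canonical labels* are
$$L_Z^{\pm}(u)=\bigl\{z_i:\ z_i\in O^{\pm}_{\{z_1,\dots,z_{i-1}\}}(u)\bigr\}.$$
Let $d_Z(u,v)$ be the minimum of $d(u,z)+d(z,v)$ over $z\in L_Z^+(u)\cap L_Z^-(v)$, or $\infty$ if this intersection is empty. The next lemma is standard [ADGW12].

**Lemma 4.** *If $d(u,v)<\infty$, then $d_Z(u,v)\ge d(u,v)$, with equality exactly when $(u,v)$ is not $Z$-open. If $Z$ lists all of $V$, then $L_Z$ is a hierarchical hub labeling.*

**Proof.** The inequality is the triangle inequality. If equality holds, a minimizing hub lies in $I(u,v)\cap Z$. Conversely, let $z_i$ be the first vertex of $Z$ in $I(u,v)$. By (1), both $(u,z_i)$ and $(z_i,v)$ are $\{z_1,\dots,z_{i-1}\}$-open. Hence $z_i\in L_Z^+(u)\cap L_Z^-(v)$, and equality holds.

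No pair is $V$-open, so a complete ordering gives a hub labeling. A vertex $z$ that comes after $u$ is not a hub of $u$, because every interval with endpoint $u$ contains $u$. ∎

## 3 From arbitrary labelings to hierarchical ones

Say that a set $Y$ *$\tau$-screens* a set $S$ if, for every vertex $u$,
$$|O_Y^+(u)\cap S|\le\tau\qquad\text{and}\qquad|O_Y^-(u)\cap S|\le\tau.$$
Informally, $Y$ hides all but $\tau$ vertices of $S$ from each vertex. Every superset of $Y$ then has the same property.

The following lemma is the only place where our upper bounds use the existence of a small labeling.

**Lemma 5.** *Let $h\ge h(G)$, $S\subseteq V$ and $\tau>0$. There is a set $X$ with $|X|\le h^2|S|/\tau$ such that $|O_X^+(u)\cap S|\le\tau$ for all $u$. The same holds with $O^-$ in place of $O^+$.*

**Proof.** Fix a hub labeling $L$ of width at most $h$. Let $X$ be the set of vertices that belong to $L^-(x)$ for at least $\tau/h$ vertices $x\in S$. These labels have at most $h|S|$ entries in total, so $|X|\le h^2|S|/\tau$.

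Consider a vertex $u$ and some $x\in O_X^+(u)\cap S$. There is a hub $z\in L^+(u)\cap L^-(x)\cap I(u,x)$, and $z\notin X$ because the pair is $X$-open. There are at most $h$ choices for $z\in L^+(u)\setminus X$. Each of them belongs to $L^-(x)$ for fewer than $\tau/h$ vertices $x\in S$. Hence there are at most $\tau$ choices for $x$.

Reversing all arcs gives the statement for $O^-$. ∎

A chain of screens gives an ordering with small labels. The sets in the chain need not be nested.

**Lemma 6.** *Let $Z$ be a sequence of distinct vertices, and let $S_1,\dots,S_{r+1}\subseteq V$ with $S_{r+1}=\emptyset$. Suppose that $Z\cup S_{i+1}$ $\tau$-screens $S_i$ for $1\le i\le r$. Append to $Z$ the vertices of $S_r$, then those of $S_{r-1}$, and so on down to $S_1$, skipping vertices already present. Then each canonical label gains at most $r\tau$ hubs.*

**Proof.** A vertex $x$ appended as a member of $S_i$ comes after all vertices of the original $Z$ and of $S_{i+1}$. It can therefore enter the label $L^\pm(u)$ only if $x\in O^\pm_{Z\cup S_{i+1}}(u)\cap S_i$. This set has at most $\tau$ elements for each $i$. ∎

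**Proof of Theorem 2(1).** Let $h=h(G)$, $\tau=4h^2$ and $S_1=V$. Given a nonempty $S_i$, apply Lemma 5 in both directions and let $S_{i+1}$ be the union of the two resulting sets. Then $S_{i+1}$ $\tau$-screens $S_i$, and $|S_{i+1}|\le|S_i|/2$. So at most $1+\log n$ of the sets are nonempty. Apply Lemma 6 to the empty sequence, and then Lemma 4. ∎

# Part II. A near-linear-time algorithm

There are two obstacles to turning this proof into an algorithm. It reads an optimal labeling, which we do not have. It also builds the hierarchy from the bottom up, whereas searches become cheap only after the top is in place.

We handle the first obstacle by sampling open pairs and covering them greedily. For the second, we build the ordering in phases. Each phase runs the bottom-up construction on the pairs that are still open, and halves a bound $t$ on the size of the sets $O_Z^\pm(u)$. A phase needs about $n/t$ searches of size $t$, up to factors polynomial in $h$ and $\log n$.

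## 4 Pruned searches

We first apply a standard degree reduction. Replace each vertex $v$ by one copy for each incident arc, and attach that arc to that copy. Join the copies of $v$ in a directed cycle of zero-length arcs, unless there is only one copy. The resulting graph $G'$ has $2m$ vertices, each of in-degree and out-degree at most two.

Distances between copies equal the distances between their originals. The interval between two copies thus consists of all copies of the vertices in the original interval. This has two consequences.

- We have $h(G')\le h(G)$. Give each copy the labels of its original, with every hub replaced by one fixed copy.
- An ordering of $G'$ induces an ordering of $G$, in which each vertex takes the position of its first copy. A vertex $z$ is a canonical hub of $u$ exactly when the first copy of $z$ is a canonical hub of the copies of $u$.

So the canonical labeling of $G$ can be read from that of $G'$ without increasing the width. *For the rest of Part II, we assume that in-degrees and out-degrees are at most two.* It suffices to achieve running time $\widetilde O(nh^4)$ under this assumption.

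We store the labels $L_Z$ sorted by position in $Z$. If their width is at most $H$, where $H\ge1$, then $d_Z(u,v)$ can be evaluated in $O(H)$ time. The search in the next lemma is that of [AIY13].

**Lemma 7.** *Suppose that $L_Z$ is stored and has width at most $H$. Given $u$, the set $O=O_Z^+(u)$ and the distances from $u$ to its elements can be computed in time $\widetilde O((1+|O|)H)$. The same time suffices to compute $I(u,v)$ for a given $v\in O$, and $O^+_{Z\cup Y}(u)$ for a set $Y$ of marked vertices. The symmetric statements hold for $O^-$.*

**Proof.** Run Dijkstra's algorithm from $u$ with one change. When a vertex $v$ is extracted with key $\lambda$, *discard* it if $d_Z(u,v)\le\lambda$. Otherwise *keep* it and relax its outgoing arcs.

Keys are lengths of walks, so $\lambda\ge d(u,v)$. By Lemma 4, every extracted vertex outside $O$ is discarded.

We show by induction on the extractions that every extracted $v\in O$ has key $d(u,v)$ and is kept. Let $v\in O$ be not yet extracted, and fix a shortest path from $u$ to $v$. By (1), all its vertices lie in $O$. By the induction hypothesis, its first unextracted vertex $w$ is in the queue with key $d(u,w)\le d(u,v)$. So the queue cannot become empty before $v$ is extracted, and at that moment $v$ has key $d(u,v)$. By Lemma 4, this is less than $d_Z(u,v)$, so $v$ is kept.

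Thus exactly the vertices of $O$ are kept. At most $1+2|O|$ vertices enter the queue, which gives the time bound.

Call an arc $(v,w)$ with both ends in $O$ *tight* if $d(u,v)+\ell(v,w)=d(u,w)$. For $v\in O$, property (1) gives $I(u,v)\subseteq O$. The interval $I(u,v)$ is therefore the set of vertices that reach $v$ by tight arcs. It follows that $O^+_{Z\cup Y}(u)$ consists of the vertices of $O$ not reachable from $Y\cap O$ by tight arcs. Each of these sets is found by one traversal inside $O$. ∎

To append a vertex $x$ to $Z$, we compute $O_Z^-(x)$ and $O_Z^+(x)$. We then add $x$ to $L^+(u)$ for all $u\in O_Z^-(x)$, and to $L^-(v)$ for all $v\in O_Z^+(x)$. The cost is $\widetilde O(H)$, plus $\widetilde O(H)$ for each new label entry. Hence, as long as the width stays at most $H$, all append operations together take time $\widetilde O(nH^2)$.

## 5 Computing a screen

We now give an algorithmic version of Lemma 5, at the cost of a logarithmic factor.

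**Lemma 8.** *There is a constant $C\ge1$ with the following property. Suppose that $L_Z$ is stored and has width at most $H$, and that $|O_Z^\pm(u)|\le t$ for all $u$, where $H,t\ge1$. Given $g\ge h(G)$, $S\subseteq V$ and $\tau\ge1$, a randomized procedure $\mathrm{Screen}(S,\tau)$ returns, with high probability, a set $Y$ such that $Z\cup Y$ $\tau$-screens $S$ and*
$$|Y|\le C\,\frac{g^2|S|\log n}{\tau}.$$
*With high probability, it runs in time $\widetilde O\bigl(n+g^2|S|\,tH/\tau\bigr)$.*

**Proof.** If $|S|\le\tau$, return the empty set. Otherwise, it suffices to enforce the condition on $O^+$. We then repeat the procedure with all arcs reversed and return the union of the two sets.

Start with $Y=\emptyset$. For the current $Y$, write
$$T(u)=O^+_{Z\cup Y}(u)\cap S.$$
The procedure only adds vertices to $Y$, so the sets $T(u)$ only shrink.

Let $J$ be the least integer with $2^J\tau\ge|S|$. We perform one *stage* for each $\sigma=2^{J-1}\tau,\dots,2\tau,\tau$, in this order. Note that $\sigma<|S|$. A stage starts with $|T(u)|\le2\sigma$ for all $u$, and ends with $|T(u)|\le\sigma$ for all $u$.

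*One stage.* Let $c_1$ and $c_2$ be sufficiently large constants, and set
$$k=\lceil4g^2|S|/\sigma\rceil,\qquad p=\min\{1,\,c_1\log n/\sigma\},\qquad M=\lceil c_2k\log n\rceil.$$
Initialize $U=V$ and repeat the following *round*, with fresh randomness each time.

1. Put each vertex of $S$ in a set $R$ independently with probability $p$. Compute $O^-_{Z\cup Y}(x)$ for all $x\in R$, and deduce $|T(u)\cap R|$ for all $u$. Remove from $U$ every $u$ with $|T(u)\cap R|\le\frac34p\sigma$. If $U$ is now empty, end the stage.
2. Draw $M$ independent pairs $(u,x)$, each by choosing $u$ uniformly in $U$ and then $x$ uniformly in $T(u)$. Compute their intervals $I(u,x)$.
3. Repeat $k$ times: select a vertex that lies in the largest number of sampled intervals not yet hit by a selected vertex. Add the set $X$ of selected vertices to $Y$.

*Accuracy of Step 1.* We claim that, with high probability, every removed vertex has $|T(u)|\le\sigma$ and every remaining vertex has $|T(u)|>\sigma/2$. This is immediate if $p=1$. Otherwise $p\sigma=c_1\log n$, and the claim follows from Chernoff's bound and a union bound over $u$. The same bound gives $|R|=O(|S|\log n/\sigma)$. A removed vertex satisfies $|T(u)|\le\sigma$ from then on, so the stage reaches its goal when it ends.

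*Progress in Steps 2 and 3.* For $W\subseteq V$, let $\mu(W)$ be the probability that $W$ meets the interval of a pair drawn as in Step 2.

Apply Lemma 5 with threshold $\sigma/4$. It gives a set $X^*$ of size at most $k$ with the following property: for each $u$, at most $\sigma/4$ vertices $x\in T(u)$ have $I(u,x)\cap X^*=\emptyset$. Since $|T(u)|>\sigma/2$ for $u\in U$, we obtain $\mu(X^*)\ge1/2$.

There are at most $(n+1)^k$ sets $W$ of size at most $k$. By Hoeffding's inequality, with high probability each of them hits a fraction of the $M$ sampled intervals that is within $1/20$ of $\mu(W)$. The greedy choice of $k$ vertices hits at least $1-1/e$ times as many sampled intervals as any set of at most $k$ vertices [NWF78]. Hence
$$\mu(X)\ge\Bigl(1-\frac1e\Bigr)\Bigl(\frac12-\frac1{20}\Bigr)-\frac1{20}>\frac15.$$

Consider the potential $\Phi=\sum_{u\in U}|T(u)|$, which is at most $2\sigma|U|$. Each pair $(u,x)$ counted by $\Phi$ is drawn with probability less than $2/(\sigma|U|)$. So $X$ meets the intervals of at least $\sigma|U|/10$ of these pairs, and adding $X$ to $Y$ multiplies $\Phi$ by at most $19/20$. Step 1 cannot increase $\Phi$, and $1\le\Phi\le n^2$ whenever Step 2 is reached. The stage therefore has $O(\log n)$ rounds.

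*Size and time.* Since $\sigma<|S|$, we have $k\le5g^2|S|/\sigma$. The sum of $k$ over all stages is thus $O(g^2|S|/\tau)$. Each stage adds $O(k\log n)$ vertices to $Y$, which proves the size bound.

A round performs $O(k\log n)$ searches, each in time $\widetilde O(tH)$ by Lemma 7. Each sampled interval has at most $t$ vertices, so Step 3 takes time $\widetilde O(Mt)$ with a priority queue. The remaining work in a round is $\widetilde O(n)$. Summing over the $O(\log^2 n)$ rounds gives the time bound, and a union bound over them gives the probability bound. ∎

## 6 Computing the ordering

The following algorithm takes a guess $g$ for $h(G)$. It maintains the canonical labels of $Z$ throughout.

> **Algorithm 1.**
>
> 1. Set $\tau=2Cg^2\log n$ and $t=n$, and let $Z$ be the empty sequence.
> 2. While $t>\tau$, perform the following *phase*.
>    - Set $S_1=\mathrm{Screen}(V,t/2)$.
>    - For $i=1,2,\dots$, while $S_i\ne\emptyset$, set $S_{i+1}=\mathrm{Screen}(S_i,\tau)$. Let $r$ be the number of nonempty sets $S_i$.
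>    - Append to $Z$ the vertices of $S_r,S_{r-1},\dots,S_1$, in this order, skipping those already present.
>    - Replace $t$ by $t/2$.
> 3. Append all remaining vertices to $Z$ in any order, and return $L_Z$.

**Proposition 9.** *If $g\ge h(G)$, then with high probability Algorithm 1 returns a labeling of width at most $H=\tau(1+\log n)^2$ in time $\widetilde O(ng^4)$.*

**Proof.** We prove by induction that, after $j$ phases,
$$|O_Z^\pm(u)|\le t\quad\text{for all }u,\qquad\text{and}\qquad L_Z\text{ has width at most }j\tau(1+\log n).$$
Both statements hold initially. There are at most $\log n$ phases, so the second implies that the width is at most $H$. The hypotheses of Lemma 8 therefore hold in the next phase, where all calls to Screen use the same $Z$ and $t$.

With high probability these calls succeed. The choice of $\tau$ then gives
$$|S_1|\le\frac{\tau n}{t}\qquad\text{and}\qquad|S_{i+1}|\le\frac{|S_i|}{2}.$$
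Thus $r\le1+\log n$, and by Lemma 6 each label gains at most $\tau(1+\log n)$ hubs during the phase. The new sequence contains the old one together with $S_1$, so it $(t/2)$-screens $V$. This completes the induction.

In Step 3, a label $L^\pm(u)$ gains only vertices of the current set $O_Z^\pm(u)$. There are at most $t\le\tau$ of them, so the final width is at most $H$.

By Lemma 8, the call $\mathrm{Screen}(V,t/2)$ takes time $\widetilde O(ng^2H)$. So does each call $\mathrm{Screen}(S_i,\tau)$, because $|S_i|\,t/\tau\le n$. There are $O(\log^2n)$ calls in all, and the append operations take time $\widetilde O(nH^2)$. Since $H=O(g^2\log^3n)$, the total is $\widetilde O(ng^4)$. ∎

**Proof of Theorem 1.** Apply the degree reduction of Section 4, and run Algorithm 1 for $g=1,2,4,\dots$. Abandon a run if it exceeds the width or time bound of Proposition 9 for its value of $g$, or if it tries to sample from an empty set. Return the result of the first run that finishes. Some run does finish, since no randomness is used once $\tau\ge n$.

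The random choices affect only the ordering, and the labels are computed exactly for that ordering. By Lemma 4, the output is always a hierarchical hub labeling.

With high probability, we stop no later than the first guess $g\ge h(G)$, and this guess is less than $2h(G)$. The time bounds of the successive runs form a geometric series. Finally, the reduced graph has $2m$ vertices and $\log m=O(\log n)$. This gives width $O(h^2\log^3n)$ and time $\widetilde O(mh^4)$ for the original graph. ∎

# Part III. Lower bounds

## 7 Lower bound for hierarchical labelings

**Proof of Theorem 2(2).** Let $\Gamma$ be a disjoint union of any number of copies of the point–line incidence graph of the projective plane of order $q$. It is $(q+1)$-regular and has no cycle of length three or four. Let $n_0$ be its number of vertices. Give its edges length 2, and obtain $G$ by joining a new vertex $z$ to all others by edges of length 3. For $u,v\in\Gamma$, the distance $d(u,v)$ is the smaller of 6 and twice their hop distance in $\Gamma$.

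Let both labels of $u\in\Gamma$ consist of $u$, its neighbors in $\Gamma$, and $z$. Let both labels of $z$ be $\{z\}$. Pairs at most two hops apart in $\Gamma$ share a hub on a shortest path, and $z$ serves all other pairs. Hence $h(G)\le q+3$.

Now fix a hierarchical labeling and its ordering. For a path $u,w,v$ in $\Gamma$, we have $I(u,v)=\{u,w,v\}$. Suppose that the earliest of these three vertices is an endpoint, say $u$. Then $u$ is the only vertex of the interval that can be a hub of $u$. This forces $u\in L^+(v)$ and $u\in L^-(v)$. Distinct paths have distinct pairs of endpoints, so they force distinct entries.

Each edge $\{u,w\}$ of $\Gamma$ with $u$ before $w$ extends to $q$ paths $u,w,v$ whose middle vertex is not the earliest. Each such path arises from at most two edges. As $\Gamma$ has $n_0(q+1)/2$ edges, there are at least $n_0q(q+1)/4$ such paths. The average label size is therefore at least
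$$\frac{n_0}{n_0+1}\cdot\frac{q(q+1)}4\ \ge\ \frac{q^2}{4}.\qquad∎$$

## 8 Lower bound for subquadratic algorithms

In the Orthogonal Vectors problem, we are given two lists $A$ and $B$ of $N$ vectors in $\{0,1\}^D$. We must decide whether some $a\in A$ and $b\in B$ have disjoint supports. We use the moderate-dimension form of the conjecture [GIKW17]: for no $\delta>0$ can this be decided in randomized time $N^{2-\delta}D^{O(1)}$. This conjecture remains open after the recently announced refutation of the Strong Exponential Time Hypothesis; see [Chu26].

We construct a graph in which every pair $(a,b)$ has a fallback path, which is a shortest path only if the pair is orthogonal. A small labeling can cover only a small fraction of the fallback paths. It therefore provides a short list of candidates for an orthogonal pair.

**Construction.** Fix positive integers $p,q$ with $pq\le N$. Let $X$ and $Y$ be disjoint copies of $[p]\times[q]\times[p]$, let $K$ be the set of the $D$ coordinates, and put $W=X\cup Y\cup K$. The vertex set of $G$ is $A\cup B\cup W\cup\{z\}$.

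Give each $a\in A$ a type in $[q]\times[p]$ and each $b\in B$ a type in $[p]\times[q]$. Do so evenly, so that on each side a type is used at most $2N/(pq)$ times. Add the following edges of length 4:

- from each $a$ of type $(j,k)$ to $(i,j,k)\in X$, for every $i\in[p]$;
- from each $(i,j,k)\in X$ to $(i,j',k)\in Y$, for every $j'\in[q]$;
- from each $b$ of type $(i,j')$ to $(i,j',k)\in Y$, for every $k\in[p]$;
- from each vector of $A\cup B$ to every coordinate in its support.

Finally, join $z$ to every vertex of $W$ by an edge of length 3. The graph has $O(N+p^2q+D)$ vertices and $O(N(p+D)+p^2q^2)$ edges. Each pair $(a,b)\in A\times B$ is joined by exactly one path $a,x,y,b$ with $x\in X$ and $y\in Y$.

**Lemma 10.** *Let $s$ be the number of orthogonal pairs in $A\times B$.*

1. *The graph $G$ has a hub labeling of width at most $\max\{p+D,q\}+2+s$ and total size $O(N(p+D)+p^2q^2+s)$.*
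2. *Given any hub labeling of $G$ of total size $\Lambda$, we can find an orthogonal pair, if one exists, in time $O(\Lambda ND/(pq))$.*

**Proof.** The distance from $z$ is 3 for vertices of $W$ and 7 for vertices of $A\cup B$. Consider a pair of vertices with no shortest path through $z$. Its shortest paths use only edges of length 4, and one of the following holds.

- Both ends lie in $W$. The distance is less than 6, so there is at most one edge.
- Exactly one end lies in $W$. The distance is less than 10, so there are at most two edges.
- Both ends lie in $A\cup B$. The distance is less than 14, so there are at most three edges.

Every neighbor of a vertex of $A\cup B$ lies in $W$, and the only edges inside $W$ join $X$ to $Y$. So in these cases a one-edge path has an end in $W$, a two-edge path has its middle vertex in $W$, and a three-edge path has the form $a,x,y,b$.

A pair $(a,b)\in A\times B$ is joined by a two-edge path exactly when it is not orthogonal. Hence $a,x,y,b$ is a shortest path exactly when $(a,b)$ is orthogonal, and in that case
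$$I(a,b)=\{a,x,y,b\}.\tag{2}$$

Let both labels of each $u\ne z$ consist of $u$, $z$, and the neighbors of $u$ in $W$. Let both labels of $z$ be $\{z\}$. By the case analysis, this covers all pairs except the orthogonal ones. For each orthogonal pair $(a,b)$, add $a$ to both labels of $b$. This proves the first item.

For the second item, let $(a,b)$ be orthogonal. By (2), either $L^-(b)$ contains $a$ or a neighbor of $a$ in $X$, or $L^+(a)$ contains $b$ or a neighbor of $b$ in $Y$. A vertex of $X$ has at most $2N/(pq)$ neighbors in $A$, and a vertex of $Y$ has at most that many in $B$. So each label entry yields at most $2N/(pq)$ candidate pairs. We test each candidate in $O(D)$ time. ∎

**Proof of Theorem 3.** We may assume that $\varepsilon\le1$ and that $N$ is large. In both reductions we stop the assumed algorithm if it exceeds its time or size bound. We answer "yes" only after testing an orthogonal pair, so we never err when there is none.

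For the first item, let $\gamma=\varepsilon/(2c+8)$ and $p=q=\lceil N^\gamma\rceil$. Begin by testing $O(N^2/p)$ random pairs. If $s>p$, this finds an orthogonal pair with probability at least $2/3$.

If $s\le p$, then $h=2p+D+2$ is at least $h(G)$ by Lemma 10. The graph has $O(N+D)$ vertices and $O(N(p+D))$ edges. The assumed algorithm therefore runs in time
$$N^{2-\varepsilon}p^{c+2}D^{O(1)}\le N^{2-\varepsilon/2}D^{O(1)}.$$
With probability at least $2/3$, it returns a labeling of total size $\Lambda\le Np^{2-\varepsilon}(D\log N)^{O(1)}$. Lemma 10 then solves the instance in time $N^{2-\gamma\varepsilon}(D\log N)^{O(1)}$. Every step is truly subquadratic in $N$, which contradicts the conjecture.

For the second item, let $p=1$ and $q=\lceil\sqrt N\rceil$. Testing $O(N)$ random pairs handles the case $s>N$. Otherwise, $G$ has $O(ND)$ edges and a labeling of average size $\bar h=O(D)$. The assumed algorithm runs in time $N^{2-\varepsilon}D^{O(1)}$ and returns a labeling of total size $N^{3/2-\varepsilon}D^{O(1)}$. Lemma 10 then solves the instance in time $N^{2-\varepsilon}D^{O(1)}$, again a contradiction. ∎

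# Part IV. Graph classes with small hub labelings

## 9 Consequences

Theorem 1 shows that small certificates and fast constructions coincide for hub labeling.

**Corollary 11.** *For any class of directed graphs with nonnegative lengths, the following are equivalent.*

1. *Its graphs have hub labelings of polylogarithmic width.*
2. *Its graphs have hierarchical hub labelings of polylogarithmic width.*
3. *A randomized algorithm computes hub labelings of polylogarithmic width for its graphs in time $\widetilde O(m)$, with high probability.*

*The same equivalence holds with width $n^{o(1)}$ and time $m^{1+o(1)}$.*

**Proof.** Each of the last two statements implies the first. By Theorem 1, the first implies both of them. ∎

Next consider a connected undirected graph with positive integer lengths, unique shortest paths, and diameter $\Delta\ge2$. If it has highway dimension $k$, then $h(G)=O(k\log\Delta)$ [ADFGW16]. If it has skeleton dimension at most $k$, where $k\ge4$, then $h(G)=O(k\log\log k\log\Delta)$ [KV17]. Substituting these bounds in Theorem 1 gives the following.

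**Corollary 12.** *For such a graph with highway dimension or skeleton dimension at most $k$, a hub labeling of width $k^2\log^{O(1)}(n\Delta)$ can be computed in time $mk^4\log^{O(1)}(n\Delta)$, with high probability.*

These labels are larger than those of [ADFGW16, KV17] by a factor of about $k$, but the all-pairs computation is no longer needed. The same algorithm serves both parameters and is told neither of them.

Finally, Theorem 1 speeds up any problem that reduces to $O(m)$ distance queries. For example, the length of a shortest directed cycle is the minimum of $\ell(u,v)+d(v,u)$ over all arcs $(u,v)$. It can therefore be computed in time $\widetilde O(m\,h(G)^4)$ with high probability.

## 10 Conclusion

Whenever small hub labels exist, pruned landmark labeling has a good vertex ordering, and such an ordering can be found in near-linear time. The quadratic loss in label size is necessary for hierarchical labelings. Under the Orthogonal Vectors conjecture, it is also necessary for every truly subquadratic construction.

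We do not claim that the factor $h^4$ in the running time is optimal, and it would be interesting to reduce it to $h^2$. A deterministic algorithm, and an analogue of Theorem 1 for approximate distances, also remain open.
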